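\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Gam}{\Gamma}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Mean Curvature Flow of H\"older Fronts]{Short Time Existence and Uniqueness for\\ Mean Curvature Flow of H\"older Fronts:\\ the Optimal Exponent}
\author{Claude}
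\date{Autonomous unpublished manuscript}

\keywords{Mean Curvature Flow, Rough Initial Data, Level Set Approach, Non-Fattening, Interior Cone Property, Viscosity Solution}
\subjclass[2020]{53E10, 35K93, 35D40, 35B65}

\begin{abstract}
We determine how much H\"older regularity a closed hypersurface needs in order to have a classical evolution by mean curvature. If it is locally, in some smooth coordinates, the graph of a $C^{0,\alpha}$ function with $\alpha>1/2$, then for a short time its level set flow is smooth and does not fatten. For $\alpha=1/2$ a classical solution may fail to exist in every ambient dimension $N\ge3$, even for a radial graph. The positive result holds for anisotropic, inhomogeneous and forced motions, under a condition which also covers Lipschitz and Reifenberg flat domains. The proof compares the front with its images under diffeomorphisms close to the identity.
\end{abstract}

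\maketitle

\section{Introduction}

This paper deals with closed hypersurfaces $\Gam_t=\pl\Om_t$ in $\R^N$, $N\ge2$, which start from a rough set $\Gam_0$ and obey a law of the form
\begin{equation}\label{law}
V=\tr\bigl(A(x,n)Dn\bigr)+c(x,n)\quad\text{on }\Gam_t .
\end{equation}
Here $V$ is the outward normal velocity, $n$ is the inward unit normal, and the matrix $A(x,n)$ is positive definite on the tangent space. The main example is mean curvature flow, for which $A=I-n\otimes n$ and $c=0$. Smooth anisotropic flows and mean curvature flow for a Riemannian metric are also of this form.

The level set theory of Evans and Spruck \cite{ES1} and of Chen, Giga and Goto \cite{CGG} provides a generalized evolution for any initial front. That evolution may, however, develop an interior at once, or be singular at arbitrarily small times. It is a basic problem to find how much regularity of $\Gam_0$ rules out both phenomena, so that \eqref{law} has exactly one classical solution for a short time.

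For mean curvature flow, Ecker and Huisken \cite{EH} obtained smooth solutions from Lipschitz hypersurfaces. Lipschitz regularity is critical for the parabolic scaling, and it is also the setting of \cite{W,KL} and of the recent paper \cite{CHN}. Hershkovits \cite{H} proved non-fattening and smoothness for Reifenberg flat sets, which may be fractal. Isolated conical singularities are treated in \cite{CDS}. All these assumptions are invariant under magnification.

Much rougher data are allowed in two special situations. In the plane, Lauer \cite{La} showed that every Jordan curve of zero area becomes smooth instantly. For a single graph in Cartesian coordinates, continuity of the initial function is enough for existence \cite{ES3,Cl,AC}, because vertical translations preserve the equation. The first result is two-dimensional. The second does not apply to a closed hypersurface, which cannot be a graph in one direction. To our knowledge, for $N\ge3$ and for every $\alpha<1$, it was open whether a closed hypersurface of class $C^{0,\alpha}$ has a classical evolution.

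We answer this question. Throughout, class $C^{0,\alpha}$ means that $\Gam_0$ is locally a $C^{0,\alpha}$ graph in some smooth system of coordinates. This is the notion that makes sense on a manifold, and it includes the usual H\"older domains as well as H\"older radial graphs. For mean curvature flow and $N\ge3$,
\begin{quote}
\emph{every bounded domain of class $C^{0,\alpha}$ has a classical evolution for a short time if and only if $\alpha>1/2$.}
\end{quote}
When $\alpha>1/2$ the solution is unique and coincides with the level set flow. This remains true for all the laws \eqref{law}, and for any modulus of continuity which is $o(\sqrt s)$ (Theorem \ref{holder}). On the other hand, there is a radial graph of class $C^{0,1/2}$ from which small pieces break off at a sequence of times tending to $0$ (Theorem \ref{counter}). The positive statements come from one criterion, Theorem \ref{main}, which also covers the Lipschitz and Reifenberg flat domains considered in \cite{EH,H}.

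Two related questions are not settled here. Our counterexample concerns existence, and we do not know whether instant fattening can occur for $\alpha\le1/2$. It is a graph in polar coordinates, and we do not know whether the exponent can be lowered for Euclidean mean curvature flow if only Cartesian charts are admitted.

We now describe the method. It starts from an idea of Barles, Ley and Mitake \cite{BLM}, who needed a lower gradient bound in order to prove uniqueness for nonlocal, non-monotone motions. They compare the level set function $u$ with its composition with $x\mapsto x+\lam\nu(x)$, where $\nu$ is a vector field transversal to the front. They show that the inequality $u_0(x+\lam\nu(x))\ge u_0(x)+\lam\eta_0$ near $\Gam_0$ implies
\begin{equation}\label{blm}
u(x+\lam\nu(x),t)\ge u(x,t)+\lam(\eta_0-M\sqrt t)\quad\text{near }\Gam_t .
\end{equation}
In geometric terms, the flow narrows an interior cone by at most a multiple of $\sqrt t$.

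The difficulty is that a H\"older front has interior cusps and no interior cones. The aperture of such a cusp at scale $\ell$ is about $\ell^{1/\alpha-1}$. Hence, at a fixed time, \eqref{blm} says nothing about the small scales, and these are the scales that decide regularity and fattening. We therefore first use \eqref{blm} only at the scale $\ell=\sqrt t$. It is informative there when $\ell^{1/\alpha-1}\gg\ell$, that is, when $\alpha>1/2$.

To reach the smaller scales, we make $\lam$ one of the variables of the comparison argument. The distance between the deformed set and the complement of the original set then satisfies a one-dimensional diffusion inequality in $(\lam,t)$. The diffusion opens the cusp into a cone faster than the deformation closes it. This diffusion term comes from the coupling by reflection of \cite{LR,IL}, in the form used by Andrews and Clutterbuck \cite{AC} for moduli of continuity. Finally, we apply the estimate of \cite{BLM} again at the times $16^{-k}t$ and find that the front has no thickness. The principle of this last step, that a separation which grows more slowly than $\sqrt t$ must vanish, appears in \cite{H}.

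\medskip
Section 2 contains the inequality satisfied where a front touches its deformation. In Section 3 we derive the cone estimate from it. Section 4 contains the existence and uniqueness theorem. In Section 5 we apply it to H\"older fronts and construct the counterexample. Three auxiliary lemmas are proved in the Appendix.

\medskip
\noindent{\bf Notations.}
$B(x,r)$ is the open ball and $\one_E$ is the indicator function of $E$. We set $\hat p=p/|p|$, and $P_n=I-n\otimes n$ for $|n|=1$. The symbol $D$ stands for derivatives in the space variables. A constant is \emph{structural} if it depends only on $N$ and on the number $\Lam$ in (A1), (A2) below. Unless otherwise stated, $C$ is a structural constant which may change from line to line.

\section{Comparison of a Front with its Deformations}

We assume that $A$ and $c$ are smooth on $\R^N\times\bS^{N-1}$, that $A$ is symmetric, and that the following conditions hold for some $\Lam\ge1$.
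\begin{itemize}
\item[(A1)] $\Lam^{-1}P_n\le A(x,n)\le\Lam P_n$. In particular $A(x,n)n=0$.
\item[(A2)] $|c|\le\Lam$, and $A$, $c$ are $\Lam$-Lipschitz continuous in $(x,n)$.
\end{itemize}
Let $\Om_0$ be a nonempty bounded open set and $\Gam_0=\pl\Om_0$. Let $d$ be the signed distance to $\Gam_0$, positive in $\Om_0$. The level set equation of \eqref{law} is
\begin{equation}\label{lse}
\left\{
\begin{aligned}
&u_t=H(x,Du,D^2u)&&\text{in }\R^N\times(0,\infty),\\
&u(\cdot,0)=\max\{-1,\min\{d,1\}\}&&\text{in }\R^N,
\end{aligned}\right.
\end{equation}
where $H(x,p,X)=\tr(A(x,\hat p)X)+c(x,\hat p)|p|$. For $a\in[0,1)$ we put
\[
F^a=\{u\ge a\},\qquad G^a=\{u\le-a\},
\]
and we write $F^a_t$, $G^a_t$ for their slices at time $t$. We also set
\[
F_t=F^0_t,\qquad G_t=G^0_t,\qquad \Om_t=\{u(\cdot,t)>0\},\qquad \Gam_t=\{u(\cdot,t)=0\}.
\]
We use three standard facts of the level set theory (see \cite{BSS,G}).
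\begin{itemize}
\item[(L1)] Problem \eqref{lse} has a unique viscosity solution which, on each bounded time interval, is uniformly continuous and equal to $-1$ outside a bounded set.
\item[(L2)] The function $\one_{F^a}$ is a viscosity subsolution of the equation, and $-\one_{G^a}$ is a viscosity supersolution.
\item[(L3)] If $E_t$ are bounded open sets whose boundaries move smoothly by \eqref{law}, then each of the relations $F^a_t\subset E_t$ and $\ol E_t\cap G^a_t=\emptyset$ is preserved in time.
\end{itemize}
In (L2) it is enough that the test function touches from the past, as one sees by adding $k(t-\bar t)_+^3$ and letting $k\to\infty$. Thus, if $\phi$ is smooth, vanishes at $(\bar x,\bar t)\in F^a$ with $\bar t>0$, and is nonnegative at the nearby points of $F^a$ with $t\le\bar t$, then $\phi_t\le H^*(\bar x,D\phi,D^2\phi)$ at $(\bar x,\bar t)$. Similarly, if $\phi$ is nonpositive on $G^a$, then $\phi_t\ge H_*(\bar x,D\phi,D^2\phi)$. Here $H^*$ and $H_*$ are the semicontinuous envelopes of $H$.

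The following lemma is proved in the Appendix.

\begin{lem}\label{speed}
There is a structural constant $C_1$ with the following property. If $0\le s<t\le s+1$ and $x\in F^a_t$, then $\dist(x,F^a_s)\le C_1\sqrt{t-s}$. The same holds for $G^a$.
\end{lem}

Given smooth functions $\nu(x,t)\in\R^N$ and $\rho(\lam,t)\in\R$, we define
\begin{equation}\label{Theta}
\Theta(x,y,\lam,t)=|y-x-\lam\nu(x,t)|-\rho(\lam,t).
\end{equation}

\begin{thm}[Contact Inequality]\label{contact}
Let $\bar z=(\bar x,\bar y,\bar\lam,\bar t)$ satisfy $\bar t>0$, $\bar x\in F^a_{\bar t}$, $\bar y\in G^a_{\bar t}$ and $\Theta(\bar z)=0$. Assume that, for some $\delta$, we have at $\bar z$
\[
0<\rho\le\lam,\qquad |\nu|\le1,\qquad 1+|D\nu|\le\delta\le\frac1{2\lam}.
\]
There is a structural constant $C_0$ for which the quantity
\[
\mathcal E=\rho_t+\lam|\nu_t|+C_0\Bigl(\frac{\lam^2\delta^2}{\rho}+\lam|D^2\nu|\Bigr),
\]
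evaluated at $\bar z$, has the following properties.
\begin{itemize}
\item[(i)] If $\Theta(x,y,\bar\lam,t)\ge0$ for all $(x,y,t)$ near $(\bar x,\bar y,\bar t)$ with $t\le\bar t$, $x\in F^a_t$ and $y\in G^a_t$, then $\mathcal E\ge0$.
\item[(ii)] If the same inequality holds with $\bar\lam$ replaced by any $\lam$ near $\bar\lam$, then
\[
\mathcal E+C_0\delta\ge\frac2\Lam\,\rho_{\lam\lam}(\bar\lam,\bar t).
\]
\end{itemize}
\end{thm}

\begin{rem}\label{first}
Part (i) is the version for sets of the continuous dependence estimate behind \eqref{blm}. Part (ii) carries the diffusion in $\lam$.

We apply the theorem at the first time $\bar t$ at which $\Theta\le0$ for some $x\in F^a_{\bar t}$, $y\in G^a_{\bar t}$ and some $\lam$ in a given range. By Lemma \ref{speed}, points of $F^a_{\bar t}$ and $G^a_{\bar t}$ are limits of points of the earlier slices. Hence $\Theta\ge0$ still holds at time $\bar t$, and $\Theta=0$ at the point of contact.
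\end{rem}

\begin{proof}
We prove (ii), and set $\kappa=(2\Lam)^{-1/2}$. For (i), one freezes $\lam=\bar\lam$ and takes $\kappa=0$ in the same argument. All quantities are evaluated at $\bar z$. Put
\[
w=y-x-\lam\nu(x,t),\qquad p=D_x\Theta=-(I+\lam D\nu)^T\hat w,\qquad q=-D_y\Theta=-\hat w .
\]
Since $|w|=\rho>0$, the function $\Theta$ is smooth near $\bar z$. Moreover
\begin{equation}\label{close}
|p-q|\le\lam\delta\le\tfrac12,\qquad |\hat p-q|\le2\lam\delta,\qquad |\bar x-\bar y|\le2\lam\le2\lam\delta .
\end{equation}

\noindent{\it 1. The viscosity inequality.}
Minimize $\Theta+|z-\bar z|^4+k(t-\bar t)_+^3$ over the points $z=(x,y,\lam,t)$ of a small closed neighborhood of $\bar z$ with $x\in F^a_t$ and $y\in G^a_t$. The minimizers tend to $\bar z$ as $k\to\infty$. Each of them is a local maximum point of $\one_{F^a}(x,t)+\one_{G^a}(y,t)$ minus the penalized function.

We apply the parabolic theorem of sums \cite[Theorem 8.3]{CIL} to the three functions $\one_{F^a}$, $\one_{G^a}$ and $0$, of the variables $x$, $y$ and $\lam$. It gives elements of their closed superjets whose time components add up to the time derivative of the penalized function. Their matrices form a block diagonal matrix which is bounded above by its Hessian, up to an arbitrarily small error. The matrix attached to the function $0$ is nonnegative, and the term $k(t-\bar t)_+^3$ has a nonnegative time derivative. Using (L2) and letting $k\to\infty$, we obtain
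\begin{equation}\label{visc}
\Theta_t\le\sum_{j=0}^N Q(\xi_j,\zeta_j,l_j)+c(\bar x,\hat p)|p|-c(\bar y,q).
\end{equation}
Here $Q$ is the quadratic form of the Hessian of $\Theta$ in $(x,y,\lam)$. The $l_j$ are any real numbers, and $\xi_j,\zeta_j$ are any vectors, depending continuously on $(\bar x,\hat p)$ and $(\bar y,q)$, such that
\begin{equation}\label{decomp}
\sum_j\xi_j\otimes\xi_j=A(\bar x,\hat p),\qquad \sum_j\zeta_j\otimes\zeta_j=A(\bar y,q).
\end{equation}
A direct computation gives
\begin{equation}\label{Q}
Q(\xi,\zeta,l)=\frac{|P_q\dot w|^2}{\rho}
+\lam\langle q,D^2\nu[\xi,\xi]\rangle+2l\langle q,D\nu\,\xi\rangle-l^2\rho_{\lam\lam},
\end{equation}
where $\dot w=\zeta-\xi-l\nu-\lam D\nu\,\xi$.

\smallskip
\noindent{\it 2. Choice of the vectors.}
Let $v=\nu(\bar x,\bar t)$ and
\[
\sigma(x,n)=\bigl(A(x,n)-\kappa^2P_nv\otimes P_nv\bigr)^{1/2}.
\]
The matrix in parentheses annihilates $n$ and is at least $(2\Lam)^{-1}$ on $n^\perp$. Hence $\sigma+n\otimes n$ is the square root of a uniformly positive matrix, and $\sigma$ is Lipschitz continuous with a structural constant. Let $(e_j)$ be the canonical basis of $\R^N$. We take
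\[
(\xi_j,\zeta_j,l_j)=\bigl(\sigma(\bar x,\hat p)e_j,\ \sigma(\bar y,q)e_j,\ 0\bigr)\quad\text{for }1\le j\le N,
\]
\[
(\xi_0,\zeta_0,l_0)=\bigl(-\kappa P_{\hat p}v,\ \kappa P_qv,\ 2\kappa\bigr).
\]
Then \eqref{decomp} holds. For $j\ge1$, \eqref{close} gives $|\dot w|\le C\lam\delta$. For $j=0$, we have
\[
\zeta_0-\xi_0-l_0v=\kappa(P_{\hat p}-P_q)v+2\kappa(P_qv-v).
\]
The last vector is parallel to $q$, so that $|P_q\dot w|\le C\lam\delta$ in this case as well. By \eqref{Q},
\[
\sum_{j=0}^NQ(\xi_j,\zeta_j,l_j)\le C\Bigl(\frac{\lam^2\delta^2}\rho+\lam|D^2\nu|\Bigr)+4\kappa^2(\delta-\rho_{\lam\lam}).
\]
By \eqref{close}, the two terms containing $c$ in \eqref{visc} add up to at most $C\lam\delta\le C\lam^2\delta^2/\rho$. Finally $\Theta_t\ge-\rho_t-\lam|\nu_t|$, and the conclusion follows.
\end{proof}

\begin{ex}
Assumptions (A1), (A2) hold for mean curvature flow with a smooth, bounded and Lipschitz continuous forcing term. They hold for $A=M(n)D^2\gamma(n)$, if $M$ is smooth and positive and $\gamma$ is smooth, positively homogeneous of degree $1$, with $D^2\gamma(n)>0$ on $n^\perp$. They also hold for mean curvature flow in a smooth metric $g$ which is uniformly equivalent to the Euclidean one and has bounded first and second derivatives. In that case
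\[
A=g^{-1}-\frac{g^{-1}n\otimes g^{-1}n}{\langle g^{-1}n,n\rangle},
\]
and $c$ collects the Christoffel symbols.
\end{ex}

\section{Cone Estimates and Properties of Fronts}

In this section we suppose that there are $\ell_0\in(0,1]$ and smooth functions
\[
\theta:(0,\ell_0]\to(0,1],\qquad \nu:\R^N\times(0,\ell_0]\to\ol B(0,1),
\]
which satisfy the two conditions below. The number $\ep\in(0,1/2]$ will be taken small.
\begin{itemize}
\item[(I1)] $B\bigl(x+\ell\nu(x,\ell),\,\ell\theta(\ell)\bigr)\subset\Om_0$ for all $x\in\ol\Om_0$ and $\ell\in(0,\ell_0]$.
\item[(I2)] On $\R^N\times(0,\ell_0]$, we have $0\le\ell\theta'\le\theta$ and
\[
\ell\bigl(1+|D\nu|+|\nu_\ell|\bigr)+\ell^2|D^2\nu|\le\ep\,\theta(\ell).
\]
\end{itemize}
Thus $\nu(\cdot,\ell)$ is an inward direction at scale $\ell$ and $\theta(\ell)$ is the aperture available at that scale. Condition (I2) says that the direction varies little in comparison with the aperture. When $\theta$ is constant and $\nu$ does not depend on $\ell$, (I1) is the geometric form of the assumption made in \cite{BLM}.

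Let us relate these conditions to the usual classes of domains. Let $\omega$ be a nondecreasing modulus of continuity. We say that $\Om_0$ \emph{has modulus $\omega$} if every point of $\Gam_0$ has a neighborhood $U$, and a smooth diffeomorphism $\Phi$ of $U$ onto an open subset of $\R^N$, such that
\[
\Phi(\Om_0\cap U)=\Phi(U)\cap\{y_N<f(y')\}
\]
for a function $f$ with modulus of continuity $\omega$. The domain is of \emph{class $C^{0,\alpha}$} if one can take $\omega(s)=Ks^\alpha$ for some $K$. It is \emph{$\ep'$-Reifenberg flat} if there is $r_0>0$ with the following property. For all $x\in\Gam_0$ and $r\le r_0$ there is a unit vector $n$ such that a point $y\in B(x,r)$ lies in $\Om_0$ if $\langle y-x,n\rangle>\ep'r$, and outside $\ol\Om_0$ if $\langle y-x,n\rangle<-\ep'r$. The next lemma is proved in the Appendix.

\begin{lem}\label{geom}
Let $\ep\in(0,1/2]$. Conditions {\rm(I1), (I2)} can be satisfied in each of the following cases.
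\begin{itemize}
\item[(i)] $\Om_0$ is of class $C^{0,\alpha}$ with $1/2<\alpha\le1$. One can take $\theta(\ell)=\eta\,\ell^{1/\alpha-1}$ for some $\eta>0$.
\item[(ii)] $\Om_0$ has a modulus $\omega(s)=o(\sqrt s)$. One can take $\theta(\ell)=\eta\,\ell$ for some $\eta>0$.
\item[(iii)] $\Om_0$ is $\ep'$-Reifenberg flat, with $\ep'$ small in terms of $N$ and $\ep$. One can take $\theta=1/2$.
\end{itemize}
\end{lem}

For $0<\lam\le\ell\le\ell_0$ we set
\[
\psi_{\lam,\ell}(x)=x+\lam\nu(x,\ell),\qquad m_{\lam,\ell}(t)=\dist\bigl(\psi_{\lam,\ell}(F_t),G_t\bigr).
\]
Since $\lam|D\nu|\le1/2$, the map $\psi_{\lam,\ell}$ is a diffeomorphism of $\R^N$ whose inverse is $2$-Lipschitz continuous. We first give the form of \eqref{blm} that we need.

\begin{prop}[Short Time Persistence]\label{persist}
There is a structural constant $C_2$ such that, for $0<\lam\le\ell\le\ell_0$ and $0\le s\le t\le\ell^2$,
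\[
m_{\lam,\ell}(t)\ge\min\{m_{\lam,\ell}(s),\lam\}-C_2\,\ep\,\theta(\ell)\lam .
\]
\end{prop}

\begin{proof}
Let $C_2=3C_0+2$ and $\theta=\theta(\ell)$. We may assume that the right-hand side is positive. For $\tau\in[s,t]$, set
\[
\rho(\tau)=\min\{m_{\lam,\ell}(s),\lam\}-\ep\theta\lam\Bigl(1+3C_0\frac{\tau-s}{\ell^2}\Bigr).
\]
Then $\ep\theta\lam\le\rho\le\lam$ and $\rho(s)<m_{\lam,\ell}(s)$. Suppose that $m_{\lam,\ell}(\tau)\le\rho(\tau)$ for some $\tau\in(s,t]$. At the first such time we apply Theorem \ref{contact} (i), with the time-independent field $\nu(\cdot,\ell)$ and $\delta=\ep\theta/\ell$. By (I2),
\[
0\le\mathcal E\le(-3C_0+2C_0)\frac{\ep\theta\lam}{\ell^2},
\]
which is absurd. Hence $m_{\lam,\ell}(t)>\rho(t)$.
\end{proof}

Condition (I1) says that $m_{\ell,\ell}(0)\ge\ell\theta(\ell)$. Therefore, if $C_2\ep<1/2$, then
\begin{equation}\label{top}
m_{\ell,\ell}(\ell^2)>\tfrac12\,\ell\theta(\ell)\quad\text{for all }\ell\in(0,\ell_0].
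\end{equation}
The main result of this section extends this information from the scale $\sqrt t$ to all smaller scales. From now on $\mu=1/(4\Lam)$.

\begin{thm}[Key Estimate]\label{key}
There is a structural constant $\ep_0>0$ such that, if {\rm(I1), (I2)} hold with $\ep\le\ep_0$, then
\begin{equation}\label{cone}
B\bigl(x+\lam\nu(x,\sqrt t),\ \mu\,\theta(\sqrt t)\lam\bigr)\subset\Om_t
\end{equation}
for all $t\in(0,\ell_0^2)$, $x\in F_t$ and $\lam\in(0,\sqrt t\,]$.
\end{thm}

\begin{proof}
{\it 1. The cusp opens.}
We first prove a weaker inclusion, in which $F_t$ and $\Om_t$ are interchanged:
\begin{equation}\label{weak}
B\bigl(\psi_{\lam,\ell}(x),\,\mu\theta(\ell)\lam\bigr)\subset F_{\ell^2}
\quad\text{for }x\in\Om_{\ell^2},\ 0<\lam\le\ell<\ell_0 .
\end{equation}
Consider the function \eqref{Theta} built with the field $\nu(x,\sqrt t)$ and with
\[
\rho(\lam,t)=\theta(\sqrt t)\Bigl(\mu\lam+\frac{\lam^2}{4\sqrt t}\Bigr),\qquad 0<\lam\le\sqrt t .
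\]
Note that $\rho\le\theta(\sqrt t)\lam/2$. Fix $a\in(0,1)$. We claim that $\Theta>0$ whenever $x\in F^a_t$, $y\in G^a_t$ and $0<\lam\le\sqrt t<\ell_0$. Since $a$ is arbitrary, this implies \eqref{weak}.

Suppose that the claim is false. By (L1), the sets $F^a_t$ and $G^a_t$ are at a distance at least $d_a>0$ for $t\le1$. Since $\Theta\le0$ implies $|x-y|\le2\lam$, it also implies $\sqrt t\ge\lam\ge d_a/2$. By compactness there is a first time of contact $t=\ell^2\in(0,\ell_0^2)$. By \eqref{top}, the contact occurs at some $\lam<\ell$. In view of Remark \ref{first}, Theorem \ref{contact} (ii) applies with $\delta=\ep\theta/\ell$, where $\theta=\theta(\ell)$.

We estimate each term by (I2). The function $\theta(\ell)/\ell$ is nonincreasing, so that
\[
\rho_t\le\frac{\mu\lam\theta'}{2\ell}\le\frac{\mu\theta}{2\ell},\qquad
\rho_{\lam\lam}=\frac{\theta}{2\ell},\qquad
\frac{\lam^2\delta^2}{\rho}\le\frac{4\ell\delta^2}{\theta}=\frac{4\ep^2\theta}{\ell}.
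\]
Also, $\lam|\pl_t\{\nu(x,\sqrt t)\}|$, $\lam|D^2\nu|$ and $\delta$ are all at most $\ep\theta/\ell$. After division by $\theta/\ell$, the contact inequality becomes
\[
\frac1\Lam\le\frac\mu2+C\ep .
\]
This is false if $\ep_0$ is small. The claim is proved.

\smallskip
\noindent{\it 2. The front has no thickness.}
For $0<\lam\le\ell<\ell_0$, let $\mathcal P(\lam,\ell)$ be the statement
\[
\psi_{\lam,\ell}(F_{\ell^2})\subset\Om_{\ell^2}.
\]
By \eqref{top}, $\mathcal P(\ell,\ell)$ is true. We show that
\begin{equation}\label{step}
\mathcal P(\lam,\ell)\ \text{ implies }\ \mathcal P(3\lam,4\ell)\qquad\text{if }4\ell<\ell_0 .
\end{equation}
Write $\psi=\psi_{\lam,\ell}$ and $\theta=\theta(\ell)$, and let $\psi^2,\psi^3$ be the iterates of $\psi$. Let $x\in F_{\ell^2}$. Then $\psi(x)\in\Om_{\ell^2}$, and \eqref{weak} gives $B(\psi^2(x),\mu\theta\lam)\subset F_{\ell^2}$. We apply $\mathcal P(\lam,\ell)$ once more and use that $\psi^{-1}$ is $2$-Lipschitz continuous. This yields
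\[
B\bigl(\psi^3(x),\mu\theta\lam/2\bigr)\subset\Om_{\ell^2}.
\]
By (I2),
\[
|\psi^3(x)-x-3\lam\nu(x,\ell)|\le3\ep\theta\lam,\qquad
|\nu(x,4\ell)-\nu(x,\ell)|\le\int_\ell^{4\ell}\frac{\ep\theta(s)}s\,ds\le3\ep\theta .
\]
Hence $m_{3\lam,4\ell}(\ell^2)\ge(\mu/2-12\ep)\theta\lam$. Since $\theta(4\ell)\le4\theta$, Proposition \ref{persist} gives
\[
m_{3\lam,4\ell}(16\ell^2)\ge\Bigl(\frac\mu2-12\ep-12C_2\ep\Bigr)\theta\lam>0
\]
if $\ep_0$ is small. This proves \eqref{step}.

Now fix $\ell<\ell_0$. Starting from $\mathcal P(4^{-k}\ell,4^{-k}\ell)$ and using \eqref{step} $k$ times, we find that $\mathcal P(\lam_k,\ell)$ holds with $\lam_k=(3/4)^k\ell$, for every $k$.

\smallskip
\noindent{\it 3. Conclusion.}
Let $t=\ell^2$ and $x\in F_t$, and let $y$ belong to the ball in \eqref{cone}. Set $x_k=\psi_{\lam_k,\ell}(x)$ and $y_k=\psi_{\lam_k,\ell}^{-1}(y)$. Then $x_k\in\Om_t$ by Step 2, while $x_k\to x$ and $y_k\to y$. For large $k$ we have $y_k\in B(\psi_{\lam,\ell}(x_k),\mu\theta(\ell)\lam)$, so $y_k\in F_t$ by \eqref{weak}. By Step 2 again, $y=\psi_{\lam_k,\ell}(y_k)\in\Om_t$.
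\end{proof}

\begin{cor}[Lipschitz Regularity of Fronts]\label{graph}
Under the assumptions of Theorem {\rm\ref{key}}, let $t_0\in(0,\ell_0^2)$ and $x_0\in\Gam_{t_0}$. In suitable Cartesian coordinates and for $(x,t)$ near $(x_0,t_0)$,
\[
\Om_t=\{x_N<f(x',t)\},\qquad \Gam_t=\{x_N=f(x',t)\}.
\]
The function $f$ is Lipschitz continuous in $x'$ with constant $8\Lam/\theta(\sqrt{t_0})$, and H\"older continuous in $t$ with exponent $1/2$.
\end{cor}

\begin{proof}
Let $v=\nu(x_0,\sqrt{t_0})$ and $\gamma=\mu\theta(\sqrt{t_0})$. By \eqref{cone} and continuity, for $(x,t)$ near $(x_0,t_0)$ with $x\in F_t$, we have
\begin{equation}\label{localcone}
B(x+\lam v,\gamma\lam/2)\subset\Om_t\quad\text{for }0<\lam\le\sqrt{t_0}/2 .
\end{equation}
Since $x_0\notin\Om_{t_0}$, the vector $v$ is not zero. Choose coordinates in which $x_0=0$ and $v=-|v|e_N$. For small $h>0$, \eqref{localcone} gives $u(-he_N,t_0)>0>u(he_N,t_0)$. By continuity, $u(x',-h,t)>0>u(x',h,t)$ for $(x',t)$ near $(0,t_0)$.

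By \eqref{localcone}, $u(x',\cdot,t)$ has exactly one zero $f(x',t)$ in $(-h,h)$. It is positive below this zero and negative above it, and $f$ is continuous. If $f(x',t)-f(y',t)=\lam|v|>0$, then \eqref{localcone} forces $|x'-y'|\ge\gamma\lam/2$. This gives the Lipschitz bound $2/\gamma$. Finally, for $s<t$, Lemma \ref{speed} shows that each point of $\Gam_t$ is within $C_1\sqrt{t-s}$ of both $F_s$ and $G_s$, hence of $\Gam_s$. With the Lipschitz bound, this gives the H\"older continuity in time.
\end{proof}

\section{Existence and Uniqueness of Classical Solutions}

\begin{defn}[Classical Solutions]\label{classical}
A family $(E_t)_{0<t<T}$ of bounded open sets is a \emph{classical solution of \eqref{law} starting from $\Om_0$} if the following conditions hold.
\begin{itemize}
\item[(1)] The $E_t$ are smooth domains which depend smoothly on $t\in(0,T)$, and their boundaries move by \eqref{law}.
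\item[(2)] Each compact subset of $\Om_0$ is contained in $E_t$ for small $t$, and each neighborhood of $\ol\Om_0$ contains $E_t$ for small $t$.
\end{itemize}
\end{defn}

Let $(E_t)$ be such a solution and $a\in(0,1)$. By (2) and (L1), we have $F^a_t\subset E_t$ and $\ol E_t\cap G^a_t=\emptyset$ for small $t$. By (L3) these relations hold for all $t<T$. Letting $a\to0$, we get
\begin{equation}\label{sandwich}
\Om_t\subset E_t\subset\ol E_t\subset F_t\quad\text{for }0<t<T .
\end{equation}
This holds for every bounded open set $\Om_0$. Our main result is the following.

\begin{thm}[Existence and Uniqueness in a Short Time]\label{main}
Assume {\rm(A1), (A2)}, and {\rm(I1), (I2)} with $\ep\le\ep_0$. Let $T=\ell_0^2$. Then $\Gam_t=\pl\Om_t$ for $0<t<T$, and $(\Om_t)_{0<t<T}$ is a classical solution of \eqref{law} starting from $\Om_0$. Any other classical solution starting from $\Om_0$ coincides with it as long as both are defined. Moreover, $\Gam_t\to\Gam_0$ in the Hausdorff distance as $t\to0$.
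\end{thm}

Besides Corollary \ref{graph}, the proof uses the following consequence of classical parabolic theory, which is justified in the Appendix.

\begin{lem}\label{smooth}
Let $a_{ij}(x',z,p)$ and $b(x',z,p)$ be smooth, with $(a_{ij})$ positive definite. Let $f$ be a viscosity solution of
\[
f_t=a_{ij}(x',f,Df)f_{x_ix_j}+b(x',f,Df)
\]
in an open set. If $f$ is Lipschitz continuous in $x'$ and H\"older continuous in $t$, then $f$ is smooth.
\end{lem}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Corollary \ref{graph}, $\Gam_t=\pl\Om_t$ and $F_t=\ol\Om_t$ for $0<t<T$. Let $f$ be one of the local graphs. If a smooth function $\varphi(x',t)$ touches $f$ from above, then $\varphi-x_N$ is nonnegative on $F^0$ and vanishes at the contact point. By (L2), at that point,
\[
\varphi_t\le\sum_{i,j<N}A_{ij}(x,n)\varphi_{x_ix_j}+c(x,n)\sqrt{1+|D\varphi|^2},\qquad
n=\frac{(D\varphi,-1)}{\sqrt{1+|D\varphi|^2}} .
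\]
The opposite inequality holds if $\varphi$ touches from below. By (A1), the matrix $(A_{ij})_{i,j<N}$ is at least $\Lam^{-1}(1+|D\varphi|^2)^{-1}$. Lemma \ref{smooth} shows that $f$ is smooth, and the equation for $f$ is \eqref{law}. Since $\Gam_t$ is compact, (1) of Definition \ref{classical} holds. Condition (2) follows from (L1) and Lemma \ref{speed}. Uniqueness follows from \eqref{sandwich}, because $\Om_t$ is the interior of $F_t$.

By Lemma \ref{speed}, $\Gam_t$ lies within $C_1\sqrt t$ of $\Gam_0$. Conversely, let $x\in\Gam_0$. By (I1), the points $\psi_{\ell,\ell}^{-1}(x)$ lie outside $\ol\Om_0$, and they tend to $x$ as $\ell\to0$. So $u(\cdot,0)$ takes both signs in every ball around $x$, and $\Gam_t$ meets that ball for small $t$. The Hausdorff convergence follows from the compactness of $\Gam_0$.
\end{proof}

\section{Applications}

\subsection{H\"older and Reifenberg Flat Fronts}

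Lemma \ref{geom}, Corollary \ref{graph} and Theorem \ref{main} give the following result.

\begin{thm}\label{holder}
Assume {\rm(A1), (A2)}. Let $\Om_0$ be a bounded open set which satisfies one of the following conditions.
\begin{itemize}
\item[(i)] It is of class $C^{0,\alpha}$ for some $\alpha\in(1/2,1]$.
\item[(ii)] It has a modulus $\omega(s)=o(\sqrt s)$.
\item[(iii)] It is $\ep'$-Reifenberg flat for a small enough structural constant $\ep'$.
\end{itemize}
Then, for some $T>0$, there is exactly one classical solution of \eqref{law} on $(0,T)$ starting from $\Om_0$. It coincides with the level set flow, which does not fatten on $(0,T)$. In case {\rm(i)}, $\Gam_t$ is locally a Lipschitz graph with constant $O\bigl(t^{-(1-\alpha)/(2\alpha)}\bigr)$ as $t\to0$.
\end{thm}

For Euclidean mean curvature flow, the Lipschitz case and case (iii) go back to \cite{EH} and \cite{H}. In case (i) with $\alpha<1$, the initial front may have cusps and infinite area. Since graphs of Weierstrass type are allowed, its Hausdorff dimension may be arbitrarily close to $N-1/2$.

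\subsection{Radial Graphs and Optimality of the Exponent}

We now consider Euclidean mean curvature flow and sets of the form
\begin{equation}\label{radial}
\Om_0=\{0\}\cup\{x\ne0\mid |x|<R(\hat x)\},\qquad R:\bS^{N-1}\to(0,\infty).
\end{equation}
If $R\in C^{0,\alpha}(\bS^{N-1})$, then $\Om_0$ is of class $C^{0,\alpha}$, as one sees in polar coordinates. So Theorem \ref{holder} applies as soon as $R$ has a modulus $o(\sqrt s)$. This condition cannot be relaxed to $O(\sqrt s)$.

\begin{thm}[Non-Existence at the Exponent $1/2$]\label{counter}
Let $N\ge3$. There is a positive function $R\in C^{0,1/2}(\bS^{N-1})$ such that mean curvature flow has no classical solution starting from the set \eqref{radial}, on any interval $(0,T)$. More precisely, there are times $t_k\to0$, and relatively open and closed subsets $S_k$ of $F_{t_k}$, such that $S_k$ meets $\Om_{t_k}$ and $\operatorname{diam}S_k\to0$.
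\end{thm}

The set is a ball carrying thin spikes. Since rays from the origin diverge, a radial spike can widen slightly on its way out, and this creates a neck. The shrinking hyperboloid which we use to pinch the neck is a classical barrier (see \cite{E}).

\begin{proof}
{\it 1. The initial set.}
Let $C_1$ be the constant of Lemma \ref{speed} for mean curvature flow. Put
\[
m=N-2\ge1,\qquad C_3=3+C_1,\qquad C_4=16(C_3^2+2),
\]
and fix $K$ with $K^4>300\,C_4^2$. For $k\ge4$, let $r_k=4^{-k}$. Let $\omega_k$ be the point of a fixed great circle of $\bS^{N-1}$ at arc length $2^{-k}$ from a fixed origin. If $\vartheta$ is the angle between $\omega$ and $\omega_k$, we define
\[
g_k(\omega)=
\begin{cases}
K\bigl(\sqrt{r_k}+\sgn(r_k-\vartheta)\sqrt{|r_k-\vartheta|}\,\bigr)&\text{if }\vartheta\le2r_k,\\
0&\text{otherwise.}
\end{cases}
\]
The supports of the $g_k$ are disjoint. For $j\ne k$, the support of $g_j$ is at an angle at least $\sqrt{r_k}/4$ from $\omega_k$. The $C^{0,1/2}$ seminorms of the $g_k$ are uniformly bounded. Hence $R=1+\sum_kg_k$ belongs to $C^{0,1/2}(\bS^{N-1})$.

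Fix a large $k$. The symbols $O$ and $o$ refer to $k\to\infty$. Write $r=r_k$ and $h=1+K\sqrt r$, and use the cylindrical coordinates
\[
z=\langle x,\omega_k\rangle-h,\qquad s=|x-\langle x,\omega_k\rangle\omega_k| .
\]
We set
\[
b=\frac{C_4r}{K^2},\qquad z_0=\frac{hr^2}b,\qquad a_\pm=h^2r^2\pm\frac{bz_0^2}2,\qquad t_k=\frac{h^2r^2}{2m}.
\]
Then $z_0=O(r)$, $bz_0^2$ is of exact order $r^3$, and $h^2\le2$, so $t_k\le r^2$. By the choice of $K$ we have $300\,b^2<r^2$, which gives
\begin{equation}\label{margin}
\frac{bz_0^2}2>300\,b\,t_k .
\end{equation}

The region $\{s\le r^{3/4},\ z\ge-3K\sqrt r/4\}$ meets $\ol\Om_0$ only in the $k$-th spike. There $s\le3r$ and $z\le K\sqrt r$. By Lemma \ref{speed}, for $0\le t\le t_k$,
\begin{equation}\label{crude}
F_t\cap\{s\le2C_3r,\ z\ge-K\sqrt r/2\}\subset\{s\le C_3r,\ z\le K\sqrt r+C_1r\}.
\end{equation}
We work in the cylinder $\mathcal D=\{s\le2C_3r,\ |z|\le K\sqrt r/2\}$.

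\smallskip
\noindent{\it 2. The profile of the spike.}
Let $x\in\Gam_0\cap\mathcal D$ and $Z=|x|-h$. By the definition of $g_k$, we have $\vartheta=r-Z|Z|/K^2$, and hence $|\vartheta^2-r^2|\le3rZ^2/K^2$. Moreover,
\[
Z=O(\sqrt r),\qquad z=Z+O(r^2),\qquad s^2=(h+Z)^2\vartheta^2+O(r^4).
\]
It follows that
\[
|s^2-h^2r^2-2hr^2z|\le\frac{4r}{K^2}z^2+o(r^3)\le bz^2+o(r^3).
\]
Completing the squares, we obtain, for large $k$,
\begin{equation}\label{profile}
a_+-b(z-z_0)^2<s^2<a_-+b(z+z_0)^2\quad\text{on }\Gam_0\cap\mathcal D .
\end{equation}
The second inequality extends to $\ol\Om_0\cap\mathcal D$, since from any point of this set we reach $\Gam_0\cap\mathcal D$ by increasing $s$. The solid ellipsoid $\{s^2\le a_+-b(z-z_0)^2\}$ lies in $\mathcal D$ and has its center in $\Om_0$. By \eqref{profile} it does not meet $\Gam_0$, so it is contained in $\Om_0$.

\smallskip
\noindent{\it 3. The neck disappears.}
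Let
\[
\phi=s^2-a_--b(z+z_0)^2+(2m-2b)t .
\]
We claim that $\phi\le0$ on $F_t\cap\mathcal D$ for $0\le t\le t_k$. This holds at $t=0$ by Step 2. By \eqref{crude}, $F_t$ does not meet the lateral boundary of $\mathcal D$. At the points of $F_t$ on the top or the bottom of $\mathcal D$,
\[
\phi\le C_3^2r^2+2r^2-b\bigl(K\sqrt r/4\bigr)^2=0 .
\]
If the claim were false, then for small $\kappa>0$ the function $\phi-\kappa t$ would have a positive maximum $M$ on $\{(x,t)\mid x\in F_t\cap\mathcal D,\ t\le t_k\}$. It would be attained at a positive time and in the interior of $\mathcal D$. For every unit vector $n$ we have $\tr(P_nD^2\phi)\ge2m-2b=\phi_t$. Testing (L2) with $M-\phi+\kappa t$ then gives $\kappa\le0$, a contradiction. The claim is proved.

At $z=-z_0$ and $t=t_k$ we have $\phi=s^2+bz_0^2/2-2bt_k$, which is positive by \eqref{margin}. So $F_{t_k}$ does not meet the disc $\mathcal D\cap\{z=-z_0\}$. Together with \eqref{crude}, this shows that
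\[
S_k=F_{t_k}\cap\{s<2C_3r,\ z>-z_0\}
\]
is open and closed in $F_{t_k}$, and that its diameter is at most $2K\sqrt r$.

\smallskip
\noindent{\it 4. The part above the neck survives.}
Let $\varphi(\tau)=1-\tau-8\tau^3$ and
\[
\varrho(t)=a_+-(2m+300\,b)t,\qquad \tau=\frac{b(z-z_0)^2}{\varrho(t)},\qquad W(z,t)=\varrho(t)\varphi(\tau).
\]
By \eqref{margin}, $\varrho>0$ on $[0,t_k]$. The sets $\{s^2\le W(\cdot,t)\}$ are smooth and compact, and $\tau<1/2$ on them. At $t=0$ the set lies in the ellipsoid of Step 2, hence in $\Om_0$. We show that its boundary moves inward strictly faster than by mean curvature.

Let $\Psi=W-s^2$. On $\{\Psi=0\}$, let $n$ be the unit normal and $n_z$ its axial component. Then
\[
\tr(P_nD^2\Psi)=-2m-2n_z^2+(1-n_z^2)W_{zz},\qquad n_z^2=\frac{W_z^2}{W_z^2+4W}.
\]
We compute
\[
-W_t=(2m+300\,b)(1+16\tau^3),\qquad W_z^2=4b\varrho\,\tau(\varphi')^2,
\]
\[
|W_{zz}|=|2b\varphi'+4b\tau\varphi''|\le62\,b .
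\]
If $\tau\ge2/5$, then $16\tau^3\ge1$ and $-W_t\ge2m+2+600\,b$. If $\tau\le2/5$, then $\varphi\ge0.088$ and $|\varphi'|\le4.84$, so that $2n_z^2\le2b\tau(\varphi')^2/\varphi\le220\,b$. In both cases
\[
\Psi_t<\tr(P_nD^2\Psi)\quad\text{on }\{\Psi=0\}.
\]
Suppose that $\{\Psi\ge0\}$ meets $G_t$ for some $t\le t_k$. At the first such time $\Psi\le0$ on $G_t$, by Lemma \ref{speed}. The last inequality then contradicts (L2). Hence $\{\Psi(\cdot,t_k)\ge0\}\subset\Om_{t_k}$. In particular, the point $s=0$, $z=z_0$ belongs to $S_k\cap\Om_{t_k}$.

\smallskip
\noindent{\it 5. Conclusion.}
Suppose that $(E_t)_{0<t<T}$ is a classical solution starting from $\Om_0$. By \eqref{sandwich}, for large $k$, the set $\ol E_{t_k}\cap S_k$ is nonempty, and it is open and closed in $\ol E_{t_k}$. So some component of $\pl E_{t_k}$ lies in a ball of radius $2K\sqrt{r_k}$. This component is a closed hypersurface which moves smoothly by mean curvature up to time $T$. Comparison with shrinking spheres gives
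\[
T\le t_k+\frac{2K^2r_k}{N-1},
\]
which is false for large $k$.
\end{proof}

\begin{rem}
Since $C^{0,1/2}\subset C^{0,\alpha}$ for $\alpha<1/2$, Theorems \ref{holder} and \ref{counter} prove the equivalence stated in the Introduction. By \cite{La}, there is no analogue of Theorem \ref{counter} in the plane.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma {\rm\ref{speed}}]
Let $r=C_1\sqrt{t-s}$, and suppose that $\ol B(x,r)$ does not meet $F^a_s$. Set $\phi(y,\tau)=|y-x|^2+C_1^2(\tau-s)/2$. Since $\phi(x,t)<r^2$, the minimum of $\phi$ on $F^a\cap(\ol B(x,r)\times[s,t])$ is attained at a point with $|y-x|<r$ and $\tau>s$. By (L2),
\[
C_1^2/2\le2N\Lam+2\Lam r\le2N\Lam+2\Lam C_1 .
\]
This is false if $C_1$ is a large structural constant. For $G^a$, use $-\phi$.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{geom}}]
{\it Cases {\rm(i)} and {\rm(ii)}.}
Here the constants may depend on $\Om_0$. We glue the vertical fields of the charts; smooth transversal fields for rough domains are studied in \cite{BZ}. Cover $\Gam_0$ by open sets $U_1',\dots,U_J'$, each relatively compact in the domain $U_i$ of a chart $\Phi_i$. Let $X_i=-(D\Phi_i)^{-1}e_N$, and let $\varphi_i^\lam$ be its flow. Reading the flow in the chart, we find $L$ with the following property. If $x\in\ol\Om_0$ is close to $U_i'$ and $\lam\ge0$ is small, then $\varphi_i^\lam(x)\in\ol\Om_0$, and
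\[
B(\varphi_i^\lam(x),r)\subset\Om_0\quad\text{whenever }\omega(Lr)+Lr\le\lam .
\]
Let $\nu=\sum_i\chi_iX_i$, where $0\le\chi_i\in C_c^\infty(U_i')$ and $\sum_i\chi_i=\kappa$ near $\Gam_0$. The constant $\kappa>0$ is taken so small that $|\nu|\le1$. This field does not depend on $\ell$.

Let $x\in\ol\Om_0$ be near $\Gam_0$. Starting from $x$, follow the flows $\varphi_i$ one after another for the times $\ell\chi_i(x)$. End with the longest time, which is at least $\kappa\ell/J$. The final point is within $C'\ell^2$ of $x+\ell\nu(x)$, for some constant $C'$. Therefore, for small $\ell$,
\[
B\bigl(x+\ell\nu(x),\,r-C'\ell^2\bigr)\subset\Om_0\quad\text{whenever }\omega(Lr)+Lr\le\kappa\ell/J .
\]
For points of $\Om_0$ away from $\Gam_0$, (I1) is trivial when $\ell_0$ is small. Also, the left-hand side of the second inequality in (I2) is at most $C''\ell$, for some constant $C''$.

In case (i), take $r=2\eta\ell^{1/\alpha}$ with $\eta$ small. Since $1/\alpha<2$, both (I1) and (I2) hold with $\theta=\eta\ell^{1/\alpha-1}$ if $\ell_0$ is small. In case (ii), take $\eta=C''/\ep$ and $r=(\eta+C')\ell^2$. Then $\omega(Lr)=o(\ell)$, and both conditions hold with $\theta=\eta\ell$ if $\ell_0$ is small.

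\smallskip
\noindent{\it Case {\rm(iii)}.}
Here $C$ depends only on $N$. Let $\zeta_s$ be a standard mollifier supported in $B(0,s)$, and set $Y(x,s)=D(d*\zeta_s)(x)$. Then $|Y|\le1$. Suppose that $|d(x)|\le s\le r_0/10$. Let $x_0\in\Gam_0$ be a point nearest to $x$, and let $n$ be the unit vector associated with $B(x_0,10s)$. Then
\begin{equation}\label{flat}
|d(y)-\langle y-x_0,n\rangle|\le C\ep's\quad\text{for }y\in B(x,2s).
\end{equation}
By differentiating the convolution, we get at $(x,s)$
\[
|Y-n|+s|\nabla Y|+s^2|\nabla^2Y|\le C\ep',
\]
where $\nabla$ is taken in $(x,s)$. Let $s(x,\ell)=2\ell+(|d|*\zeta_\ell)(x)$. This function lies between $\ell+|d|$ and $3\ell+|d|$, and it satisfies $|Ds|+|s_\ell|+\ell|D^2s|\le C$. Define
\[
\nu(x,\ell)=\chi(x)\,Y(x,s(x,\ell)),
\]
where $\chi$ is a smooth cutoff which equals $1$ near $\Gam_0$ and is supported in $\{|d|<r_0/20\}$. For small $\ell$, the left-hand side of the second inequality in (I2) is at most $C\ep'+O(\ell)$. So (I2) holds with $\theta=1/2$ if $\ep'$ and $\ell_0$ are small. If $d(x)\ge2\ell$, then (I1) is trivial. If $0\le d(x)<2\ell$, then $s\le5\ell$, and \eqref{flat} gives $d(x+\ell\nu(x,\ell))\ge\ell-C\ep'\ell\ge\ell/2$.
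\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{smooth}}]
We use the following classical result (see \cite[Chapter VI]{LSU} and \cite[Chapters XI and XII]{Li}). Let $\mathcal Q=B\times(t_1,t_2)$, where $B$ is a ball. Let $\tilde a_{ij}(x',t,p)$ and $\tilde b(x',t,p)$ be bounded, Lipschitz continuous in $(x',p)$ and H\"older continuous in $t$. Assume that $(\tilde a_{ij})$ is uniformly elliptic, and that $\tilde a_{ij}=\delta_{ij}$ and $\tilde b=0$ for large $|p|$. Then, for any continuous data on the parabolic boundary of $\mathcal Q$, the equation
\begin{equation}\label{frozen}
g_t=\tilde a_{ij}(x',t,Dg)g_{x_ix_j}+\tilde b(x',t,Dg)
\end{equation}
has a solution $g\in C(\ol{\mathcal Q})\cap C^{2+\beta,1+\beta/2}_{\rm loc}(\mathcal Q)$, for some $\beta>0$.

Let $\ol{\mathcal Q}$ lie in the domain of $f$, and let $L$ be the Lipschitz constant of $f$ in $x'$. For $|p|\le L$, let $\tilde a_{ij}$ and $\tilde b$ be $a_{ij}$ and $b$ evaluated at $(x',f(x',t),p)$. Extend them to all $p$ by a cutoff, so that the conditions above hold. A test function which touches $f$ has a gradient of length at most $L$, so $f$ is a viscosity solution of \eqref{frozen}.

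Let $g$ be the classical solution with the boundary values of $f$. Using $g\pm\kappa/(t_2-t)$ as test functions and letting $\kappa\to0$, we find that $f=g$. Hence $f\in C^{2+\beta,1+\beta/2}_{\rm loc}$. The Schauder estimates, applied to difference quotients of the original equation, show that $f$ is smooth.
\end{proof}

\end{document}
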